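# Existence, Motion and Tilt of Seam Chains in the Dispersive Swift-Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by simulations in which the two-dimensional dispersive Swift-Hohenberg equation (DSHE) forms chains of elongated dislocations known as seams, we construct these chains as exact solutions. We prove that for a sufficiently large dispersion coefficient $\gamma$, stripes with wave numbers $k_1$ and $k_2$ can be joined by a uniformly moving row of seams. The result holds at a finite distance from threshold. The row glides along its length with velocity $\gamma(k_1^2+k_1k_2+k_2^2)+O(1/\gamma)$ and climbs across it at the speed of a two-mode domain wall. We also construct the corresponding chains of spiral waves in the anisotropic complex Ginzburg-Landau equation (ACGLE). For these we find the exact correction to an earlier heuristic formula for the core velocity. We derive the numerically observed inverse proportionality between the tilt of the cores and the dispersion, together with its coefficient. Finally, we prove that the ACGLE chains are spectrally stable in an exponentially weighted space.

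## I. INTRODUCTION

Linear dispersion can bring order to a disordered pattern. It suppresses chaos in the Kuramoto-Sivashinsky equation [1], and in models of ion-bombarded surfaces it produces ordered ripples and triangular structures like those seen in experiments [2].

To study these effects in a simpler setting, Balch, Shipman and Bradley [3] investigated the DSHE. Their simulations revealed oblique, elongated dislocations, which they named seams, and showed that seams line up in chains. Near threshold they derived an ACGLE with dispersion coefficient $\eta$, in which the seams become spiral waves. Chains of spirals had been seen in the ACGLE by Faller and Kramer [4].

For a chain between plane waves with wave numbers $q_1$ and $q_2$, Ref. [3] predicts the spacing $2\pi/|q_2-q_1|$ and the velocity $\eta(q_1+q_2)$. The velocity was obtained by letting the two waves slide past each other unchanged, which, as the authors point out, does not solve the equation. The existence and stability of traveling chains were not established, and no law was given for their transverse motion. The observation that the tilt of a core scales as $1/\eta$ rests on a numerical fit.

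The closest rigorous result that we know of is due to Haragus and Scheel [5]. They found traveling dislocations between rolls of different wave numbers in an anisotropic Swift-Hohenberg equation without dispersion. Their proof is a center-manifold reduction to coupled-mode equations near onset. In one dimension, Kostianko, Titi and Zelik [6] showed that strong dispersion averages the complex Ginzburg-Landau equation to a gradient system.

In this paper, we construct seam chains using the inverse of the dispersion as the small parameter, so that the pattern need not have a small amplitude. To leading order, a chain is a domain wall between two modes. The next order determines the tilt of the seams, the correction to their velocity, and a slight rotation of the stripes that they leave behind.

The plan is as follows. Section II sets up the problem. In Sec. III, we construct the chains in the DSHE and find their velocity and tilt. Section IV treats the amplitude equation and includes the proof of stability. We compare with earlier work in Sec. V and summarize in Sec. VI.

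## II. THE DISPERSIVE SWIFT-HOHENBERG EQUATION

In the scaling of Ref. [3], the DSHE is

$$u_t=-\nabla^4u-2(u_{xx}-\beta u_{yy})+\gamma u_{xxx}+(\mu-1)u-u^3, \tag{1}$$

with $\mu>0$ and $\beta>-1$. On a function of $y$ times $e^{ikx}$, the linear part acts as $-\partial_y^4+d(k)\partial_y^2+\sigma(k)-i\gamma k^3$, where

$$\sigma(k)=\mu-(1-k^2)^2,\qquad d(k)=2(k^2+\beta).$$

Fix $k_1,k_2>0$, which need not be commensurate. Put $\kappa=k_2-k_1$, $\sigma_j=\sigma(k_j)$ and $d_j=d(k_j)$. We assume that

$$0<\sigma_2<\sigma_1<2\sigma_2,\quad d_j>0,\quad \tfrac12<k_1/k_2<2,\quad (k_1+k_2)^2>1+\sqrt\mu, \tag{2}$$

and that one of the following holds for $j=1,2$:

- **(A)** $d_j^2>16\sigma_1+(32d_1d_j\sigma_1)^{1/2}$.
- **(B)** $d_j^2>12\sigma_1$, and $\sigma_1-\sigma_2$ is sufficiently small. The required smallness is locally uniform in $(d_1,d_2,\sigma_1)$.

Condition (A) covers every pair with $\sigma_2<\sigma_1<2\sigma_2$ when $\mu$ is small, for example when $\beta=1$ and $\mu\le0.1$. Condition (B) includes the values $\mu=\beta=1$ simulated in Ref. [3], for sufficiently close wave numbers with $3/4<k_j^2<2$.

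We look for solutions of the form

$$u=3^{-1/2}\,U(\theta_1,\theta_2,z),\qquad z=y-ct,\qquad \theta_j=k_j\left[x+\frac{p\,\zeta(z)}{k_1}\right]-(\gamma k_j^3+\nu_j)t, \tag{3}$$

with $U$ $2\pi$-periodic in each $\theta_j$. Here $\zeta$ is a fixed smooth function that equals $z$ for $z\le-2$ and vanishes for $z\ge-1$. The constants $\Omega=(c,p,\nu_1,\nu_2)$ are unknown. The term in $p$ allows the stripes at $z=-\infty$ to have the wave vector $(k_1,p)$.

Write $\partial_j=\partial/\partial\theta_j$, $\partial=k_1\partial_1+k_2\partial_2$ and $D=\partial_z+(p/k_1)\zeta'\partial$. Equation (1) becomes

$$\gamma JU+\mathcal N(U,\Omega)=0, \tag{4}$$

where $J=-\partial^3-k_1^3\partial_1-k_2^3\partial_2$ and

$$\mathcal N=\left[(\partial^2+D^2)^2+2\partial^2-2\beta D^2+1-\mu-cD-\nu_1\partial_1-\nu_2\partial_2\right]U+\tfrac13U^3 .$$

We expand $U=\sum U_{mn}(z)e^{i(m\theta_1+n\theta_2)}$ and keep only the modes with $m+n$ odd, which is consistent because the nonlinearity is cubic.

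## III. THE STRONGLY DISPERSIVE LIMIT

### A. Resonances

For the mode $(m,n)$, set $k=mk_1+nk_2$ and $\ell=m+n$, and call $|m|+|n|$ its order. The operator $J$ multiplies this mode by $i\Delta_{mn}$, where

$$\Delta_{mn}=k^3-mk_1^3-nk_2^3=k^3-(k_1^2+k_1k_2+k_2^2)k+k_1k_2(k_1+k_2)\ell. \tag{5}$$

This vanishes for the *critical* modes $\pm(1,0)$ and $\pm(0,1)$.

Choose $K<k_1+k_2$ with $K^2>1+\sqrt\mu$. Because $\Delta$ is odd in $(m,n)$, it is enough to consider $k\ge0$. There are three cases.

- If $\ell=1$, then $\Delta=(k-k_1)(k-k_2)(k+k_1+k_2)=n(n-1)\kappa^2(k+k_1+k_2)$.
- If $\ell\ge3$, the same cubic in $k$ is increased by at least $2k_1k_2(k_1+k_2)$. The cubic is at least $-\kappa^2(k_1+k_2)/2$, and $\kappa^2<k_1k_2$. Hence $\Delta\ge k_1k_2(k_1+k_2)$.
- If $\ell\le-1$, then $\Delta\le(k+k_1)(k+k_2)(k-k_1-k_2)$. This is negative and bounded away from zero for $k\le K$.

Call a mode *damped* if $k\ell<0$ and $|k|>K$. Such a mode has $\sigma(k)\le\sigma(K)<0$ and $d(k)>0$. Call the other noncritical modes *detuned*. We have just shown that $|\Delta|$ is bounded away from zero on the detuned modes, so there are no small divisors.

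A mode of order at most five with $\ell\le-1$ has $k<\max k_j<K$. Every damped mode therefore has order at least seven. We denote the projections onto the critical, detuned and damped modes by $P$, $P_1$ and $P_2$.

### B. The domain wall

Insert $U_0=a(z)e^{i\theta_1}+b(z)e^{i\theta_2}+\mathrm{c.c.}$ into $P\mathcal N=0$, with $a,b$ real and $p=\nu_j=0$. The result is

$$\mathcal D_1a=(\sigma_1-a^2-gb^2)a,\quad \mathcal D_2b=(\sigma_2-b^2-ga^2)b,\quad \mathcal D_j=\alpha\partial_z^4-d_j\partial_z^2-c\partial_z, \tag{6}$$

with $\alpha=1$ and $g=2$. To solve Eq. (6) by continuation, we allow $0\le\alpha\le1$, $2\le g\le3$ and $\sigma_2\le\sigma_1<2\sigma_2$.

A *wall* is a solution $w=(a,b)$ with $a'<0<b'$ that goes from $E_1=(\sqrt{\sigma_1},0)$ at $z=-\infty$ to $E_2=(0,\sqrt{\sigma_2})$ at $z=+\infty$. We also require that for some constant

$$M>\sup_z\max\left(3a^2+gb^2-\sigma_1,\ 3b^2+ga^2-\sigma_2\right), \tag{7}$$

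the polynomials $\alpha\lambda^4-d_j\lambda^2-c\lambda+M$ have only real, simple zeros. This is automatic if $\alpha=0$. Evaluating at $\lambda=\pm\sqrt{d_j/2}$ shows that it holds for all $\alpha\le1$ if

$$M+|c|\sqrt{d_j/2}<d_j^2/4. \tag{8}$$

The operator $G_j=(\mathcal D_j+M)^{-1}$ then factors into first-order resolvents. It is convolution with a strictly positive kernel of integral $1/M$, which depends continuously in $W^{1,1}$ on the parameters, even at $\alpha=0$. Factorization is a standard device for the extended Fisher-Kolmogorov equation [7]. We combine it with the sliding method [8] and with continuation, as is done for second-order monotone systems [9].

**A comparison principle.** Let $G$ be $G_1$, $G_2$ or $\mathrm{diag}(G_1,G_2)$. Let $B(z)$ be a bounded scalar or matrix with positive entries, whose row sums are at most $M'<M$ outside an interval $I$.

*If $v$ is bounded below, $v\ge G(Bv)$, and $v\ge0$ on $I$, then $v\ge0$ everywhere. If, in addition, a component of $v$ vanishes at some point, then $v\equiv0$.*

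Indeed, let $v_*$ be the supremum of the negative parts of the components. Then $Bv\ge-M'v_*$ everywhere, so $v_*\le M'v_*/M$ and $v_*=0$. The second assertion follows from the strict positivity of the kernel and of $B$.

**Nondegeneracy.** Let $L$ be the linearization of Eq. (6) about a wall. After the sign of the first component is reversed, $L=\mathcal D+M-B$ with

$$B=\begin{pmatrix}M+\sigma_1-3a^2-gb^2&2gab\\2gab&M+\sigma_2-3b^2-ga^2\end{pmatrix},$$

and $w'$ becomes $v_0=(-a',b')>0$. The entries of $B$ are positive by Eq. (7). The limits $B(\pm\infty)$ are diagonal with entries less than $M$, so the principle applies on a large compact interval $I$.

Suppose that $Lv=\dot c\,v_0$ with $v$ bounded. We may take $\dot c\ge0$. Add to $v$ the smallest multiple of $v_0$ that makes it nonnegative on $I$. The principle shows that the sum vanishes identically. Thus

$$Lv=\dot c\,w'\ \text{ with } v\text{ bounded}\quad\Longrightarrow\quad \dot c=0,\quad v\in\mathbb R w'. \tag{9}$$

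**Persistence.** The operator $1-GB$ is Fredholm of index zero on continuous functions that vanish at infinity. To see this, replace $B$ by $B(\pm\infty)$ on the two half-lines, which is a compact change and makes $\|GB\|<1$. By Eq. (9) and the implicit function theorem, $(w,c)$ continues to nearby parameter values, uniquely up to translation.

The continued solution is again a wall. Applying the principle to

$$a=G_1[(M+\sigma_1-a^2-gb^2)a]$$

with $I=(-\infty,z_0]$ and $z_0$ large gives $a>0$. Similarly $b>0$. Applying it to $(-a',b')$ then gives strict monotonicity.

**The speed.** Equation (6) has the potential

$$F=-\tfrac12(\sigma_1a^2+\sigma_2b^2)+\tfrac14(a^4+b^4)+\tfrac g2a^2b^2 .$$

Multiplying Eq. (6) by $w'$ and integrating gives $c\int|w'|^2dz=F(w(+\infty))-F(w(-\infty))$. For a wall, therefore,

$$c=\frac{\sigma_1^2-\sigma_2^2}{4\int(a'^2+b'^2)\,dz}\ge0. \tag{10}$$

As $z\to+\infty$, the possible decay rates of $a$ are zeros of $\alpha\lambda^4-d_1\lambda^2+c\lambda+g\sigma_2-\sigma_1$. These zeros are real, and none lies in $[0,c/d_1]$. If $c>0$, we may therefore integrate the inequality $\mathcal D_1a<\sigma_1a$ against $e^{cz/(2d_1)}$. This yields

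$$c<2\sqrt{d_1\sigma_1}. \tag{11}$$

**Limits of walls.** Consider a sequence of walls whose parameters converge and for which the conditions on $M$ hold with a uniform margin. Translates of these walls have subsequences that converge to monotone solutions joining equilibria.

The only equilibria in the closed quadrant besides $E_1$ and $E_2$ are the origin and a mixed state $E_*$. Both have a higher potential than $E_1$ and $E_2$. In particular,

$$F(E_*)-F(E_2)=\frac{(g\sigma_2-\sigma_1)^2}{4(g^2-1)}>0,\qquad F(E_2)\ge F(E_1).$$

Center the walls first at a small fixed distance from $E_1$, and then at a small fixed distance from $E_2$. If the first limit does not end at $E_2$, the energy identity gives $c>0$. If the second does not begin at $E_1$, it gives $c<0$. Hence one of the two limits joins $E_1$ to $E_2$. It is strictly monotone by the comparison principle, and so it is a wall.

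**Continuation.** For $\alpha=0$, $g=3$, $d_2=d_1$ and $\sigma_2=\sigma_1$, there is the explicit wall [10]

$$a=\tfrac12\sqrt{\sigma_1}\left[1-\tanh\left(z\sqrt{\sigma_1/(2d_1)}\right)\right],\qquad b(z)=a(-z).$$

Lower $g$ to 2. By local uniqueness, the symmetry $b(z)=a(-z)$ is preserved, and we call the result the *symmetric wall*. Varying $d_2$ and $\sigma_2$ now gives walls for all the parameter values with $\alpha=0$.

Under (A), take $M$ slightly larger than $4\sigma_1$. Equation (7) holds because $a^2,b^2\le\sigma_1$, and Eq. (8) follows from Eq. (11). We can therefore raise $\alpha$ to 1.

Under (B), first take $\sigma_2=\sigma_1$, so that $c=0$. Choose units in which $\sigma_1=1$, and let $M=3$. Equation (8) then holds. For the symmetric wall, with $d_1$ scaled to one, $\rho=a^2+b^2$ satisfies

$$\rho''/2=|w'|^2+\rho(\rho-1)+2a^2b^2 .$$

Hence $\rho\le1$, and Eq. (7) holds initially.

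As long as Eq. (7) holds, the function $a(4-a^2-2b^2)$ decreases with $z$ from the value 3. Since $G_1$ is even and has integral $1/3$, it follows that

$$a\le\tfrac16\left[3+a(4-a^2-2b^2)\right],\qquad\text{that is,}\qquad a(2+a^2+2b^2)\le3 .$$

For $a\ge0.8$ this gives $3a^2+2b^2-1\le2a^2+3/a-3\le2.03$. For $a\le0.8$, the same quantity is at most $2.92$. The argument for $b$ is identical. Equation (7) therefore keeps a uniform margin while we vary $d_2$ and raise $\alpha$ to 1. Persistence then allows $\sigma_2$ to be lowered slightly.

A wall thus exists under either (A) or (B). From now on $g=2$. We denote the speed of the wall by $c_0>0$ and translate it so that $a(0)=b(0)$.

### C. The linearized problem

We use a far-field/core decomposition [11]. Let $\chi_-$ be a smooth step from 1 at $z\le-1$ to 0 at $z\ge1$, put $\chi_+=1-\chi_-$, and write

$$U=\chi_-U_-(\theta_1)+\chi_+U_+(\theta_2)+U_c(\theta_1,\theta_2,z).$$

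For a small $\delta>0$, let $Y$ be the space of real functions of this form for which $U_\pm$ and $\cosh(\delta z)U_c$ are square integrable. Let $X$ be the space in which they remain so after multiplication of their Fourier transforms by

$$\Lambda=1+\xi^4+k^4+|\ell| .$$

Here $\xi$ is conjugate to $z$, and $\xi=0$ for $U_\pm$.

Since $\sum_{m,n}\int\Lambda^{-2}d\xi<\infty$, we have $X\subset L^\infty$. Also $|m|+|n|\le C(|k|+|\ell|)$. Consequently $J$ and $\mathcal N$ are smooth maps into $Y$, and neither depends on $\gamma$. To remove the three translation symmetries, we require that the first harmonics of $U_\pm$ be real and that $\mathrm{Re}\,U_{10}(0)=\mathrm{Re}\,U_{01}(0)$.

Let $\mathcal L_\gamma$ be the derivative of Eq. (4) with respect to $(U,\Omega)$ at $U_0$ and $\Omega_0=(c_0,0,0,0)$. We will show that its inverse from $Y$ to $X\times\mathbb R^4$ is bounded uniformly for large $\gamma$.

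**The critical modes.** For $v=v_1e^{i\theta_1}+v_2e^{i\theta_2}+\mathrm{c.c.}$, the real and imaginary parts of $P\mathcal L_\gamma(v,\dot\Omega)$ are

$$L(\mathrm{Re}\,v_1,\mathrm{Re}\,v_2)-\dot c\,w',\qquad L_1(a\phi_1)-\dot\nu_1a,\qquad L_2(b\phi_2)-\dot\nu_2b. \tag{12}$$

Here

$$L_1=\mathcal D_1-\sigma_1+a^2+2b^2,\qquad a\phi_1=\mathrm{Im}\,v_1+\dot p\,\zeta a,$$

$$L_2=\mathcal D_2-\sigma_2+b^2+2a^2,\qquad b\phi_2=\mathrm{Im}\,v_2+\dot p\,(k_2/k_1)\zeta b .$$

Note that $L_1a=L_2b=0$. The limits of Eq. (12) as $z\to\pm\infty$ determine the far-field amplitudes, $\dot\nu_2$ and $\dot\nu_1+c_0\dot p$. It remains to solve for the decaying parts, $\dot c$ and $\dot p$.

We use the following form of Palmer's theorem [12]. Consider an ordinary differential operator whose coefficients have limits at $\pm\infty$, acting on spaces with the weight $\cosh\delta z$. Suppose that no characteristic exponent at $\mp\infty$ has real part $\pm\delta$. Then the operator is Fredholm. Its index is the number of exponents at $-\infty$ with real part above $\delta$, plus the number at $+\infty$ with real part below $-\delta$, minus the total order.

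For $L$ the index is zero. By Eq. (9), the first expression in Eq. (12) is invertible under our normalization.

On the side where its own mode survives, $L_j$ has the exponents $0$ and the zeros of $\lambda^3-d_j\lambda-c_0$. One of these zeros is positive and two have negative real parts. On the other side, there are two exponents in each half-plane. Hence $L_1$ has index $-1$ and $L_2$ has index $0$. The unknown $\dot p$ restores the index of the first to zero, so only injectivity has to be checked.

Suppose that $L_1(a\phi_1)=-c_0\dot p\,a$, where we may take $\dot p\le0$. Let $I=(-\infty,z_0]$ with $z_0$ large.

- If $\dot p<0$, then $\phi_1\to+\infty$ as $z\to-\infty$, so $\phi_1$ attains its minimum on $I$.
- If $\dot p=0$, then $\phi_1\to0$ as $z\to-\infty$, so the same is true of $\phi_1$ or $-\phi_1$.

The comparison principle, applied to $a(\phi_1-\min_I\phi_1)$, shows that $\phi_1$ is constant. Hence $\dot p=0$ and $\phi_1=0$. The same argument shows that $L_2$ is injective. The operator (12) is therefore invertible, and it does not depend on $\gamma$.

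**The other modes.** The constant-coefficient part of $\mathcal L_\gamma$ has the symbol

$$S=\xi^4+d(k)\xi^2-\sigma(k)+i(\gamma\Delta-c_0\xi).$$

We have $2|S|\ge\frac12(\xi^4+k^4)+\gamma|\Delta|-C$, and Eq. (5) bounds $|\ell|$ in terms of $|\Delta|$ and $k$. It follows that

$$\Lambda+\gamma|\Delta|\le C(|S|+1). \tag{13}$$

Here and below, $C$ is independent of $\gamma$.

Let $\mathcal L_\gamma(v,\dot\Omega)=f$, and put $R=\|f\|_Y+\|v\|_Y+|\dot\Omega|$. Apply Eq. (13) first to $v_\pm$ and then to $\cosh(\delta z)v_c$. The commutators with $\chi_\pm$ are controlled by $v_\pm$, and the commutator with the weight is $O(\delta)$ from $X$ to $Y$. We obtain

$$\|v\|_X+\gamma\|Jv\|_Y\le CR,\qquad\text{and so}\qquad\|P_1v\|_Y\le CR/\gamma. \tag{14}$$

The remaining part of $\mathcal L_\gamma$ consists of multiplication by $U_0^2$ and the terms in $\dot\Omega$, which contain only critical modes. Multiplication by $U_0^2$ changes the order of a mode by at most two, so it does not couple $P$ to $P_2$. The invertibility of Eq. (12) now gives

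$$\|Pv\|_Y+|\dot\Omega|\le C(\|f\|_Y+\|P_1v\|_Y). \tag{15}$$

Damped modes may be exactly resonant. On them, however, $\mathrm{Re}\,S\ge(1+\xi^4+k^4)/C$, and $U_0^2\ge0$. Take the inner product of the $P_2$ equation first with $P_2v_\pm$ and then with $\cosh^2(\delta z)P_2v_c$. The term containing $\gamma$ is skew and drops out, and the $O(\delta)$ commutators are absorbed. Thus

$$\|P_2v\|_Y\le C(\|f\|_Y+\|P_1v\|_Y). \tag{16}$$

For large $\gamma$, Eqs. (14)–(16) imply that $\|v\|_X+|\dot\Omega|\le C\|f\|_Y$.

The same estimates hold if $U_0^2$ is replaced by $\tau U_0^2+(1-\tau)PU_0^2P$ with $0\le\tau\le1$. At $\tau=0$, the operator is the direct sum of Eq. (12) and a constant-coefficient operator with $|S|\ge\Lambda/C$, and so it is invertible. By the method of continuity, $\mathcal L_\gamma$ is invertible with a uniformly bounded inverse.

### D. Seam chains and their velocity

Set $\epsilon=1/\gamma$. We construct an approximate solution

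$$U=U_0+\epsilon U_1+\epsilon^2U_2,\qquad \Omega=\Omega_0+\epsilon\,(c_1,p_1,h_1,h_2).$$

At order $\epsilon^0$, the critical part of Eq. (4) is Eq. (6). The noncritical part gives $(U_1)_{mn}=i(U_0^3/3)_{mn}/\Delta_{mn}$ for the modes of order three. The detunings needed are

$$\Delta_{30}=24k_1^3,\qquad\Delta_{2,\pm1}=6k_1(k_1\pm k_2)^2,$$

and those obtained by exchanging the indices.

At order $\epsilon$, these modes force the critical ones with purely imaginary terms. The real part of Eq. (12) is therefore homogeneous, so $c_1=0$ and the critical coefficients of $U_1$ are imaginary. The imaginary part reads

$$L_1(a\phi_1)=(h_1-r_1)a,\qquad L_2(b\phi_2)=(h_2-r_2)b, \tag{17}$$

where

$$r_1=\frac{a^4}{72k_1^3}+\frac{a^2b^2}{3k_1}\left[\frac1{\kappa^2}+\frac1{(k_1+k_2)^2}\right]-\frac{b^4}{6k_2}\left[\frac1{\kappa^2}-\frac1{(k_1+k_2)^2}\right].$$

The function $r_2$ is obtained by exchanging $(a,k_1)$ with $(b,k_2)$. By Sec. III C, Eq. (17) determines $\phi_1$, $\phi_2$, $p_1$, $h_1$ and $h_2$ uniquely. Its limits at infinity give

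$$h_1=\frac{\sigma_1^2}{72k_1^3}-c_0p_1,\qquad h_2=\frac{\sigma_2^2}{72k_2^3}.$$

The noncritical terms of order $\epsilon$ involve only modes of order at most five. These are detuned, so the terms can be canceled by $JU_2$. The residual is then $O(\epsilon^2)$ in $Y$, and the linearization about the approximate solution is $\mathcal L_\gamma+O(\epsilon)$.

The contraction mapping theorem now provides an exact solution of Eq. (4) within $O(\epsilon^2)$ of the approximation in $X\times\mathbb R^4$. For large $\gamma$, the map $(x,y,t)\mapsto(\theta_1,\theta_2,z)$ is a local diffeomorphism. The function $u$ is thus a bounded strong solution of Eq. (1), and it is smooth by parabolic regularity.

To locate the dislocations, put $\vartheta=\theta_2-\theta_1$ and form the complex envelope of the fundamental,

$$\mathcal A(\vartheta,z)=\sum_nU_{1-n,n}(z)e^{in\vartheta}.$$

On these modes the norm of $X$ controls four derivatives. Hence $\mathcal A=a+be^{i\vartheta}+O(\epsilon)$ uniformly in $C^1$. The leading term vanishes only at $(\vartheta,z)=(\pi,0)$, where its zero is nondegenerate, and it is bounded away from zero outside any neighborhood of that point. So $\mathcal A$ has exactly one zero per period in $\vartheta$. This establishes our main result.

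*Assume Eq. (2) and either (A) or (B). For all sufficiently large $\gamma$, the DSHE has a bounded solution of the form (3). It approaches stripes with wave vector $(k_2,0)$ as $z\to+\infty$ and stripes with wave vector $(k_1,p)$ as $z\to-\infty$, where $p=p_1/\gamma+O(\gamma^{-2})$. Its dislocations all have the same sign and lie in one row with spacing $2\pi/|\kappa|$. They move with the constant velocity $(V,c)$, where*

$$V=\gamma(k_1^2+k_1k_2+k_2^2)+\frac1{\gamma\kappa}\left[\frac{\sigma_2^2}{72k_2^3}-\frac{\sigma_1^2}{72k_1^3}+c_0p_1\right]+O(\gamma^{-2}), \tag{18}$$

$$c=c_0+O(\gamma^{-2}),\qquad c_0=\frac{\sigma_1^2-\sigma_2^2}{4\int(a'^2+b'^2)\,dz}. \tag{19}$$

### E. The tilt of a seam

Let $\Delta_-=\Delta_{2,-1}$, $\Delta_+=\Delta_{-1,2}$ and $s=\vartheta-\pi+\epsilon(\phi_2-\phi_1)$. Near the core, the expansion above gives

$$e^{-i\epsilon\phi_1}\mathcal A=a-be^{is}+i\epsilon ab\left(\frac{b\,e^{2is}}{\Delta_+}-\frac{a\,e^{-is}}{\Delta_-}\right)+O(\epsilon^2)$$

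in $C^1$. The squared modulus of the displayed terms is

$$(a-b)^2+ab\,(s-\epsilon T)^2+O(s^4+\epsilon|s|^3+\epsilon^2),$$

where

$$T=\frac{a^2-2ab}{\Delta_-}-\frac{b^2-2ab}{\Delta_+}.$$

Measure $x$ and $z$ from the core. The quadratic part of $|\mathcal A|^2$ depends only on the first derivatives of $\mathcal A$ there. Up to errors of order $\epsilon^2$ in its coefficients, it is

$$(b'-a')^2z^2+a^2(\kappa x+\epsilon\Theta z)^2,\qquad \Theta=\phi_2'-\phi_1'+2a\left(\frac{b'}{\Delta_-}-\frac{a'}{\Delta_+}\right).$$

All functions here are evaluated at $z=0$.

If $|\kappa|a<b'-a'$, the contours of $|\mathcal A|$ near the core are ellipses elongated along the chain. Their long axis makes the angle

$$\psi=-\frac{\epsilon\,\kappa\,a^2\,\Theta}{(b'-a')^2-\kappa^2a^2}+O(\epsilon^2) \tag{20}$$

with the $x$ axis.

## IV. NEAR-THRESHOLD BEHAVIOR

The amplitude equation obtained in Ref. [3] is

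$$A_t=A+(1+i\eta)A_{xx}+A_{yy}-|A|^2A, \tag{21}$$

with $\eta=3\gamma/4$. In this section $\epsilon=1/\eta$, $\kappa=q_2-q_1$ and $\sigma_j=1-q_j^2$. We assume only that $0<\sigma_2<\sigma_1<2\sigma_2$. The wall is that of Sec. III B with $\alpha=0$ and $d_j=1$.

### A. Chains of spiral waves

We set

$$A=e^{i[q_1x+p\zeta(z)-(\eta q_1^2+\nu_1)t]}\,\mathcal A(\vartheta,z),\qquad \vartheta=\kappa(x-Vt),\qquad V=\eta(q_1+q_2)+\frac{\nu_2-\nu_1}{\kappa}.$$

The mode $e^{in\vartheta}$ has the wave number $q=q_1+n\kappa$ and the detuning $\Delta_n=n(n-1)\kappa^2$. The modes $n=0$ and $n=1$ are critical, and all others are detuned.

The construction of Sec. III carries over with the following changes.

- The far-field parts are a constant and a multiple of $e^{i\vartheta}$, and $D=\partial_z+ip\zeta'$. The factor $k_2/k_1$ in Eq. (12) becomes 1.
- The symbol is $\xi^2+q^2-1+i(\eta\Delta_n-c_0\xi)$, and Eq. (13) holds with $\Lambda=1+\xi^2+q^2$.
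- There are no damped modes, so Eq. (16) is not needed. We can take $X$ and $Y$ to be weighted $H^3$ and $H^1$ spaces, which again gives control in $C^1$.
- We use the weight $e^{-\delta z}+e^{3c_0z/4}$. The neutral side of $L_j$ has the exponents $0$ and $-c_0$, and all other negative exponents lie below $-c_0$. The indices are therefore unchanged. On the detuned modes, the commutator with the weight has relative size $O(\eta^{-1/2})$.

Equations (17) and (20) hold with $\Delta_\pm=2\kappa^2$ and

$$r_1=\frac{b^2(2a^2-b^2)}{2\kappa^2},\qquad r_2=\frac{a^2(2b^2-a^2)}{2\kappa^2}.$$

The far fields are plane waves, whose frequency $\eta q_j^2$ is independent of the transverse wave number. Hence $\nu_2=0$ and $\nu_1=-cp$ exactly.

Equation (17) can now be integrated, because it takes the form

$$(e^{c_0z}a^2\phi_1')'=e^{c_0z}a^2(r_1-h_1),\qquad(e^{c_0z}b^2\phi_2')'=e^{c_0z}b^2r_2. \tag{22}$$

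The flux $e^{c_0z}a^2\phi_1'$ vanishes at both ends, and $e^{c_0z}b^2\phi_2'$ vanishes at $-\infty$. It follows that $h_1=h/(2\kappa^2)$, where

$$h=\frac{\int e^{c_0z}a^2b^2(2a^2-b^2)\,dz}{\int e^{c_0z}a^2\,dz}.$$

It also follows that $2\kappa^2a^2(0)\,\Theta=\Gamma$, where

$$\Gamma=2a^3(b'-a')\big|_{z=0}+\int_{-\infty}^0e^{c_0z}a^2b^2(2b^2-a^2)\,dz+\int_0^\infty e^{c_0z}a^2\left[b^2(2a^2-b^2)-h\right]dz .$$

We have obtained the following result.

*For all sufficiently large $\eta$, the ACGLE has a traveling chain of spiral waves with spacing $2\pi/|\kappa|$ between plane waves with wave vectors $(q_1,p)$ and $(q_2,0)$. Its transverse velocity is $c=c_0+O(\eta^{-2})$, and*

$$V=\eta(q_1+q_2)+\frac{cp}{\kappa}=\eta(q_1+q_2)-\frac{h}{2\eta\kappa^3}+O(\eta^{-2}), \tag{23}$$

*where the first equality is exact. If $|\kappa|a<b'-a'$ at $z=0$, the cores are tilted by*

$$\psi=-\frac{\Gamma}{2\eta\kappa\,[(b'-a')^2-\kappa^2a^2]_{z=0}}+O(\eta^{-2}). \tag{24}$$

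### B. The coefficients do not vanish

We next show that $h$ and $\Gamma$ are positive for the walls near the symmetric one. This includes the case in which $q_1=0$ and $q_2$ is small, the configuration used to measure the tilt in Ref. [3].

Scale $\sigma_1$ to 1 and let $\sigma_2\to1$. Then $c_0\to0$, and the wall tends to the symmetric wall with uniformly exponential tails. Since $c_0\int e^{c_0z}a^2dz\to1$, the symmetry gives

$$\frac h{c_0}\to\frac12\int a^2b^2(a^2+b^2)\,dz>0.$$

Put $W=ab'-ba'$ and $m_0=a(0)^2$. In the same limit,

$$\frac\Gamma2\to m_0W(0)-\int_0^\infty a^2b^2(b^2-2a^2)\,dz. \tag{25}$$

For any of the walls in this section, $\Sigma=a+b$ obeys $\Sigma''+c_0\Sigma'\le\Sigma(\Sigma^2-\sigma_2)$. The minimum principle gives

$$a+b\ge\sqrt{\sigma_2}. \tag{26}$$

For the symmetric wall, Eq. (26) and $\rho\le1$ imply that $1/4\le m_0\le1/2$. (Bounds of this kind appear in Ref. [13].)

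On $z>0$, the ratio $\tau=a/b$ falls from 1 to 0. We have $\tau'=-W/b^2$ and $W'=-b^4\tau(1-\tau^2)$. Since $b\ge1/(1+\tau)$,

$$\frac{dW^2}{d\tau}=2b^6\tau(1-\tau^2)\ge\frac{2\tau(1-\tau)}{(1+\tau)^5},\qquad\text{and so}\qquad W\ge\frac{\tau}{(1+\tau)^2}.$$

The integrand in Eq. (25) equals $-W'b^2\tau(1-2\tau^2)/(1-\tau^2)$. Moreover, $(1+\tau)(1-2\tau^2)\le\frac85(1-\tau)$ for $\tau\geq0$, because five times the difference is

$$10\left(\tau-\tfrac25\right)^2\left(\tau+\tfrac45\right)+\left(10\tau^2-\tfrac{41}5\tau+\tfrac{43}{25}\right)$$

and the last quadratic has a negative discriminant. As $b\le1$, the integrand is at most $-\frac85WW'$. The integral is therefore at most $\frac45W(0)^2$.

Finally, the first integral $a'^2+b'^2=\frac12(1-\rho)^2+a^2b^2$ gives

$$\frac{W(0)^2}{m_0^2}=\frac1{m_0}-4+6m_0\le\frac32 .$$

Since $\frac45\sqrt{3/2}<1$, the right-hand side of Eq. (25) is positive.

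*For $\sigma_2/\sigma_1$ close to 1, the velocity therefore differs from $\eta(q_1+q_2)$ by a nonzero term of order $1/\eta$. The tilt (24) is exactly of order $1/\eta$, and its sign is opposite to that of $\kappa$.*

### C. Stability

Assume now that

$$2q_1^2+3q_2^2<1. \tag{27}$$

Fix an integer $N\ge1$, and consider perturbations $v$ of $\mathcal A$ with period $2\pi N$ in $\vartheta$. This describes a periodic box containing $N$ defects. We work in $L^2$ with the measure $e^{c_0z}d\vartheta\,dz$, and complexify by treating $v$ and $\bar v$ as independent.

The linearized equation is $v_t=-\mathcal Mv$, where

$$\mathcal M=H+i\eta\Delta+O(\epsilon)$$

and the remainder is measured as a map from $H^1$ to $L^2$. The operator

$$Hv=-v_{zz}-c_0v_z+(q^2-1)v+2|\mathcal A_0|^2v+\mathcal A_0^2\bar v,\qquad\mathcal A_0=a+be^{i\vartheta},$$

is self-adjoint. The operator $\Delta$ equals $n(n-1)\kappa^2$ on the mode $n\in\mathbb Z/N$ of $v$, and has the opposite sign on its conjugate. Its distinct eigenvalues differ by at least $\kappa^2/N^2$. We first restrict $H$ to each eigenspace of $\Delta$.

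On the null space of $\Delta$, the restriction is $L\oplus L_1\oplus L_2$, whose essential spectrum lies in $[c_0^2/4,\infty)$. The three operators have the positive solutions $v_0$, $a$ and $b$. By the ground-state representation, each operator is nonnegative, and its null vectors are multiples of that solution. The functions $v_0$ and $a$ belong to the weighted space, but $b$ does not. The restriction thus has a two-dimensional kernel and a spectral gap.

The operator $H$ couples the mode $n$ to the modes $n\pm1$ and to the conjugates of the modes $-n$, $1-n$ and $2-n$. The corresponding differences in $\Delta$ are nonzero multiples of $n$, $n-1$, $n^2$, $n(n-1)$ and $(n-1)^2$. On every other eigenspace, $H$ therefore reduces to the scalar operators

$$-\partial_z^2-c_0\partial_z+q^2-1+2\rho=\tfrac12(L_1+L_2)+\tfrac12\rho+q^2-\tfrac12(q_1^2+q_2^2).$$

Equation (26) gives $\rho\ge\sigma_2/2$. These operators are thus bounded below by $(1-2q_1^2-3q_2^2)/4$, which is positive.

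Let $2\delta_0>0$ be smaller than this bound and the gap. Take $\lambda$ with $\mathrm{Re}\,\lambda\ge-\delta_0$ and $|\lambda|\ge\delta_0$. Let $\Pi$ project onto the eigenspace of $\Delta$ on which $|\eta\Delta+\mathrm{Im}\,\lambda|$ is smallest.

On the range of $\Pi$, the restriction of $H+i\eta\Delta+\lambda$ has an inverse from $L^2$ to $H^1$ that is bounded uniformly in $\lambda$ and $\eta$. On the complement, $|\eta\Delta+\mathrm{Im}\,\lambda|\ge\eta\kappa^2/(2N^2)$, and so the corresponding inverse is $O(\eta^{-1/2})$. A Neumann series gives

$$(\mathcal M+\lambda)^{-1}=\left[\Pi(H+i\eta\Delta+\lambda)\Pi\right]^{-1}\Pi+O(\eta^{-1/2}).$$

Integrating around $|\lambda|=\delta_0$ shows that the spectrum inside this circle has total multiplicity two.

The symmetries supply two independent null vectors of $\mathcal M$, namely $D\mathcal A$ and $(i-\partial_\vartheta)\mathcal A$. They lie in the weighted space because we constructed the chain with the weight $e^{3c_0z/4}$. They account for all of the spectrum inside the circle, and we reach the following conclusion.

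*Under Eq. (27), for each $N$ and all sufficiently large $\eta$, the chain is spectrally stable in the weighted space. Apart from a semisimple double eigenvalue at zero due to symmetry, the spectrum of $-\mathcal M$ lies in $\mathrm{Re}\,\lambda\le-\delta_0$.*

## V. DISCUSSION

Equation (23) shows that the velocity proposed in Ref. [3] is the leading term of an asymptotic expansion and identifies the term that it omits. Equation (18) is the corresponding law for the DSHE itself, and it does not rely on an amplitude equation.

The harmonics that we eliminated in the ACGLE have relative size $1/(2\eta\kappa^2)$. In the velocity measurements of Ref. [3], this number ranges from about 0.1 for seven defects to about 1.3 for two. A discrepancy was reported for two defects, which is where the expansion should be least reliable.

Equation (24) explains the $1/\eta$ law found in Ref. [3] and shows how its coefficient depends on the wave number mismatch. We define the tilt by the contours at the core, whereas Ref. [3] used a moment of inertia over a finite neighborhood, so the two coefficients need not coincide.

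According to Eq. (19), the stripes with the higher linear growth rate invade the others at a speed that has a finite, nonzero limit as $\gamma\to\infty$. This suggests why the two chains bounding a band approach each other and annihilate. The transverse wave number is prescribed ahead of the chain and selected behind it, as for the transmission defects of Sandstede and Scheel [14].

A coupled-mode description of dislocations is also the basis of Ref. [5]. There it is justified by proximity to onset, while here it results from detuning. At finite amplitude the mode equations are of fourth order and infinitely many other modes have to be controlled, which required the arguments of Secs. III B and III C.

Our results have limitations. We have not computed how large the dispersion must be, and our estimates are not uniform as $\kappa\to0$ or $\sigma_2\to\sigma_1$. Stability has been proved only for the ACGLE, at the spectral level, and in a norm that discounts disturbances left behind the chain. Nonlinear stability and convergence from banded initial conditions remain open.

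## VI. CONCLUSIONS

We have proved that traveling chains of seams exist in the strongly dispersive Swift-Hohenberg equation, including at a finite distance from threshold, and have found their glide velocity, climb velocity and tilt. For the ACGLE, we obtained an exact relation for the velocity of the spiral wave cores, derived the $1/\eta$ law for their tilt, and proved spectral stability in a weighted space. In both equations, the leading behavior is fixed by a single domain wall between two competing modes.

## REFERENCES

[1] T. Kawahara, Phys. Rev. Lett. **51**, 381 (1983).

[2] K. M. Loew and R. M. Bradley, Phys. Rev. E **100**, 012801 (2019).

[3] B. Balch, P. D. Shipman and R. M. Bradley, *Spatially extended dislocations produced by the dispersive Swift-Hohenberg equation*, arXiv:2212.03930 (2022).

[4] R. Faller and L. Kramer, Chaos Solitons Fractals **10**, 745 (1999).

[5] M. Haragus and A. Scheel, *Dislocations in an anisotropic Swift-Hohenberg equation*, Commun. Math. Phys. **315**, 311 (2012).

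[6] A. Kostianko, E. Titi and S. Zelik, *Large dispersion, averaging and attractors: three 1D paradigms*, arXiv:1601.00317 (2016).

[7] L. A. Peletier and W. C. Troy, *Spatial Patterns* (Birkhäuser, Boston, 2001); D. Bonheure and F. Hamel, arXiv:1508.00333 (2015).

[8] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[9] A. I. Volpert, V. A. Volpert and V. A. Volpert, *Traveling Wave Solutions of Parabolic Systems* (AMS, Providence, 1994).

[10] B. A. Malomed, A. A. Nepomnyashchy and M. I. Tribelsky, Phys. Rev. A **42**, 7244 (1990).

[11] D. J. B. Lloyd and A. Scheel, SIAM J. Appl. Dyn. Syst. **16**, 252 (2017).

[12] K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[13] A. Farina, B. Sciunzi and N. Soave, *Monotonicity and rigidity of solutions to some elliptic systems with uniform limits*, Commun. Contemp. Math. **22** (2020).

[14] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).
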